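\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\nn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Exceptional Primes for Lie Algebras Generated by Extremal Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the Lie algebras generated by extremal elements that commute as
prescribed by a finite graph, the largest dimension is attained by the
sandwich algebra of the graph. For simply laced Dynkin diagrams of finite
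or affine type, this dimension is the same over all fields of
characteristic not $2$. We show that for general graphs no restriction to
large characteristic gives such independence: for every prime $p\geq5$
there is a tree on $2p+4$ vertices whose sandwich algebra is larger in
characteristic $p$ than in characteristic $0$. Along a family of trees the
difference is at least exponential in the number of vertices. The main step
is to show that, in a suitable weight, two paths attached to a vertex
cancel the sandwich relation at that vertex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be a Lie algebra over a field $\FF$ of characteristic not $2$.
An element $x\neq0$ is \emph{extremal} if $(\ad x)^2$ maps $\LL$ into
$\FF x$, and an element $x$ is a \emph{sandwich} if $(\ad x)^2=0$.
Zel'manov and Kostrikin~\cite{ZK} proved that finitely many sandwiches
generate a nilpotent Lie algebra. From this, Cohen, Steinbach, Ushirobira
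and Wales~\cite{CSUW} deduced that finitely many extremal elements generate
a finite-dimensional one.

A finite graph $\Gamma$ can be used to prescribe which generators commute.
The \emph{sandwich algebra} $\LL_\FF(\Gamma)$ is generated by the vertices
of $\Gamma$, subject to the relations that nonadjacent vertices commute and
that all vertices are sandwiches. It has the largest dimension among all
Lie algebras over $\FF$ generated by extremal elements with these commuting
relations; see \cite[Lemma~3.1]{IPR}.

The dimension of $\LL_\FF(\Gamma)$ depends only on $\Gamma$ and on the
characteristic of $\FF$, and it is smallest in characteristic $0$. We call
an odd prime $p$ \emph{exceptional} for $\Gamma$ if the dimension in
characteristic $p$ is strictly larger. Draisma and in~'t~panhuis~\cite{DI}
determined the sandwich algebras of the simply laced Dynkin diagrams of
finite and affine type, and these graphs have no exceptional primes. This
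leaves open whether the same is true for all graphs once a few small primes
are excluded, as so often happens in Lie theory.

In this paper we show that it is not. For $k\geq1$, let $T_k$ be the
following tree on $2k+2$ vertices.
\[
\begin{array}{ccccccccccccc}
 &&&&&& x &&&&&&\\
 &&&&&& | &&&&&&\\
y_k&-&\cdots&-&y_1&-&u&-&z_1&-&\cdots&-&z_k
\end{array}
\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\FF$ be a field of odd characteristic $p$. Put $q=p$ and $k_0=p+1$ if
$p\geq5$, and put $q=k_0=9$ if $p=3$.
\begin{enumerate}
\item The prime $p$ is exceptional for $T_{k_0}$, and for every graph that
contains $T_{k_0}$ as an induced subgraph.
\item For all sufficiently large $k$,
\[
\dim\LL_\FF(T_k)-\dim\LL_\QQ(T_k)\ \geq\ 2^{\,k/(2q-3)-3}.
\]
\end{enumerate}
\end{theorem}

As $n\to\infty$, the proportion of graphs on $n$ labelled vertices that
contain a given induced subgraph tends to $1$. So each odd prime is
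exceptional for almost all graphs.

\subsection{Contents and strategy}
We do not determine $\LL_\FF(T_k)$. Instead we isolate some of its weight
spaces and identify them with weight spaces of a Lie algebra on two
generators.

Section~\ref{sec:prelim} collects the known results that we need. In
Section~\ref{sec:framework} we introduce Lie algebras in which only some of
the generators are required to be sandwiches. We also describe an operation
that turns one more generator into a sandwich, at the price of attaching
two paths to it. In Section~\ref{sec:monomials} we find a spanning set for
one weight space of the new algebra. In Section~\ref{sec:realization} a
concrete realization shows that this weight space is isomorphic to a weight
space of the old algebra; this is Theorem~\ref{thm:paths}.

For $T_k$, the old algebra is generated by one sandwich and one arbitrary
element. We study its dependence on the characteristic in
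Section~\ref{sec:two}, and we prove Theorem~\ref{thm:main} in
Section~\ref{sec:final}.

\subsection{Conventions and notation}
Throughout, $\FF$ is a field of characteristic not $2$, and graphs are
finite and simple. In a Lie algebra, juxtaposition denotes the bracket, and
products are bracketed from the right: $xy=[x,y]$ and $xyz=[x,[y,z]]$. A
\emph{monomial} may have any bracketing.

A \emph{weight} on a vertex set $\Pi$ is a function
$\alpha\colon\Pi\to\NN$, where $0\in\NN$. The weight of a monomial in the
elements of $\Pi$ records how often each of them occurs. We write
$\epsilon_x$ for the weight of the vertex $x$, and $\LL_\alpha$ for the span
of the monomials of weight $\alpha$ in $\LL$.

\subsection{Related results}
Sandwich algebras of graphs were introduced in \cite{IPR} and \cite{DI}.
Roozemond~\cite{Roo} gave an algorithm for computing them and applied it to
the connected graphs on at most five vertices. We know of no earlier example
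of an exceptional prime $p\geq5$.

Lemma~\ref{lm:count} is taken from \cite[Section~3]{DI}, where it is stated
for sandwich algebras. Lemma~\ref{lm:grishkov} is a special case of
Grishkov's theorem~\cite{Gri} that in characteristic $0$ a sandwich
generates a locally nilpotent ideal. We include the short proofs of both.
Truncated polynomial algebras are a classical source of sandwiches in
characteristic $p$; see~\cite{Kos}. Tensoring with the even part of a
Grassmann algebra, as in Section~\ref{sec:realization}, is a standard device
from the theory of polynomial identities.

Our argument makes essential use of commuting relations. It does not decide
which primes are exceptional for complete graphs.

\section{Preliminaries}\label{sec:prelim}

The results in this section are not new.

\begin{lemma}\label{lm:xyx}
If $x$ is a sandwich of $\LL$, then $xyxz=0$ for all $y,z\in\LL$.
\end{lemma}
\begin{proof}
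Since $(\ad x)^2=0$, we have
$0=\ad(xxy)=-2\,\ad x\circ\ad y\circ\ad x$.
\end{proof}

\begin{theorem}[\cite{ZK}]\label{thm:zk}
A Lie algebra over $\FF$ that is generated by finitely many sandwiches is
nilpotent.
\end{theorem}

Applying this to the sandwich algebra of a complete graph, we obtain numbers
$c(n)$ such that any $n$ sandwiches of a Lie algebra over $\QQ$ generate a
subalgebra of nilpotency class at most $c(n)$.

We also need the following facts on free Lie algebras over a field, for
which we refer to~\cite{Reu}. A free Lie algebra embeds in the free
associative algebra on the same generators. The dimension of its space of
weight $\alpha$ is the number of aperiodic necklaces of content $\alpha$.
Finally, in the free Lie algebra on $u$ and $x$, the ideal generated by $x$
is freely generated as a Lie algebra by the elements $(\ad u)^ix$ with
$i\geq0$. This is Lazard's elimination theorem.

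\section{The general framework}\label{sec:framework}

Let $\Gamma$ be a graph with vertex set $\Pi$, and let $\Sigma\subseteq\Pi$.
We define $\LL_\FF(\Gamma,\Sigma)$ as the quotient of the free Lie algebra
on $\Pi$ by the relations
\begin{align}
xy&=0 &&\text{for distinct nonadjacent $x,y\in\Pi$,}\tag{R1}\label{R1}\\
xxt&=0 &&\text{for $x\in\Sigma$ and all monomials $t$.}\tag{R2}\label{R2}
\end{align}
Thus $\LL_\FF(\Gamma)=\LL_\FF(\Gamma,\Pi)$. The relations are homogeneous,
so $\LL_\FF(\Gamma,\Sigma)$ is the direct sum of its weight spaces, each of
which has finite dimension.

\begin{lemma}\label{lm:basechange}
Let $\alpha$ be a weight.
\begin{enumerate}
\item The dimension of $\LL_\FF(\Gamma,\Sigma)_\alpha$ does not change if
vertices $x$ with $\alpha(x)=0$ are deleted.
\item Let $B$ be a set of monomials of weight $\alpha$ that vanish in
$\LL_\QQ(\Gamma,\Sigma)$, and let $b\geq0$ be the dimension of their span in
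$\LL_\FF(\Gamma,\Sigma)$. Then
\[
\dim\LL_\FF(\Gamma,\Sigma)_\alpha-\dim\LL_\QQ(\Gamma,\Sigma)_\alpha\geq b.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex with $\alpha(x)=0$ occurs in no monomial of weight $\alpha$, and
hence in no consequence of the relations of that weight. This gives~(1).

For (2), let $A$ be the weight $\alpha$ component of the Lie ring with the
same presentation over $\ZZ$. It is a finitely generated abelian group, and
$\LL_\FF(\Gamma,\Sigma)_\alpha=\FF\otimes A$. The difference of the two
dimensions is $\dim(\FF\otimes A_0)$, where $A_0$ is the torsion subgroup of
$A$. The monomials in $B$ lie in $A_0$.
\end{proof}

\begin{lemma}\label{lm:count}
Let $\LL=\LL_\FF(\Gamma,\Sigma)$ and $x\in\Sigma$. Let $\beta$ be a weight
with $d=\beta(x)\geq1$ that is not a multiple of $\epsilon_x$, and let $e$
be the sum of $\beta(v)$ over the neighbours $v$ of $x$.
\begin{enumerate}
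\item If $e\leq2d-2$, then $\LL_\beta=0$.
\item If $e=2d-1$, then $\LL_\beta=x\,\LL_{\beta-\epsilon_x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a vertex $w\neq x$ with $\beta(w)\geq1$. Then $\LL_\beta$ lies in the
ideal generated by $w$, so it is spanned by monomials $v_n\dotsm v_2w$ with
$v_i\in\Pi$. Consider a nonzero one.

To the right of the rightmost $x$ there must be a neighbour of $x$. Between
two consecutive occurrences of $x$ there must be at least two neighbours.
Indeed, $\ad x$ commutes with $\ad v$ if $v$ is not a neighbour, so
otherwise we could produce a factor $xxt$ or $xvxt$, which vanishes by
\eqref{R2} or Lemma~\ref{lm:xyx}. Hence at least $2d-1$ neighbours occur to
the right of the leftmost $x$. This proves (1). If $e=2d-1$, then no
neighbour occurs to the left of the leftmost $x$, so this $x$ can be moved
to the front.
\end{proof}

We now describe the operation that will be studied in the next two
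sections. Fix $u\in\Pi\setminus\Sigma$ and a weight $\alpha$ with
$k=\alpha(u)\geq1$. Let $\Gamma'$ be obtained from $\Gamma$ by adding $2k$
new vertices, forming two paths
\[
u-y_1-\dotsb-y_k\qquad\text{and}\qquad u-z_1-\dotsb-z_k.
\]
Let $\Sigma'$ consist of $\Sigma$, the vertex $u$ and the new vertices.
Extend $\alpha$ to a weight $\alpha'$ on $\Gamma'$ by
\begin{equation}\label{eq:alphaprime}
\alpha'(y_l)=\alpha'(z_l)=k+1-l\qquad(1\leq l\leq k).
\end{equation}
In Sections~\ref{sec:monomials} and~\ref{sec:realization} we write
$\LL=\LL_\FF(\Gamma,\Sigma)$ and $\LL'=\LL_\FF(\Gamma',\Sigma')$.

\section{The monomials}\label{sec:monomials}

In this section we construct a linear surjection from $\LL_\alpha$ onto
$\LL'_{\alpha'}$. For $0\leq i,j\leq k$, put
\[
u_{ij}=y_i\dotsm y_1z_j\dotsm z_1u\in\LL',
\]
so that $u_{00}=u$. We call $i$ the first and $j$ the second index of
$u_{ij}$.

\begin{lemma}\label{lm:action}
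We have $y_lu_{ij}=u_{i+1,j}$ if $l=i+1$, and $y_lu_{ij}=0$ otherwise. The
$z_l$ act in the same way on the second index.
\end{lemma}
\begin{proof}
The case $l=i+1$ is the definition. If $l>i+1$, then $y_l$ commutes with
all factors of $u_{ij}$. If $l=i$, we use \eqref{R2}. If $l<i$, we move
$y_l$ to the right until we obtain a factor $y_ly_{l+1}y_lt$, and use
Lemma~\ref{lm:xyx}. The last statement follows by symmetry, because every
$y_l$ commutes with every $z_m$.
\end{proof}

Let $m$ be a formal monomial in $\Pi$ of weight $\alpha$, and number its
occurrences of $u$ from $1$ to $k$. For permutations $\sigma,\tau$ of
$\{1,\dotsc,k\}$, let $m(\sigma,\tau)\in\LL'$ be obtained by replacing the
$a$th occurrence of $u$ by $u_{\sigma(a),\tau(a)}$, for all $a$.

\begin{lemma}\label{lm:span}
The elements $m(\sigma,\tau)$ span $\LL'_{\alpha'}$.
\end{lemma}
\begin{proof}
Let $I$ be the subalgebra of $\LL'$ generated by $\Pi\setminus\{u\}$ and the
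$u_{ij}$. The new vertices commute with $\Pi\setminus\{u\}$, so by
Lemma~\ref{lm:action} they normalize $I$. Hence $I$ is an ideal containing
$u$, and $\LL'_{\alpha'}\subseteq I$.

The weight at $y_l$ of a monomial in the generators of $I$ is the number of
its factors $u_{ij}$ with $i\geq l$, and similarly for $z_l$. By
\eqref{eq:alphaprime}, in such a monomial of weight $\alpha'$ the first
indices are $1,\dotsc,k$ in some order, and so are the second indices.
\end{proof}

\begin{lemma}\label{lm:vanish}
For $1\leq l<k$, the spaces of weight $\alpha'-\epsilon_{y_{l+1}}$ and
$\alpha'-\epsilon_{z_{l+1}}$ in $\LL'$ are zero.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the first weight. Write $y_0=u$. For a
weight $\beta$ with $\beta(u)=k$, put
\[
n_i=\beta(y_i)-\beta(y_{i+1})\qquad(0\leq i\leq k),
\]
where $\beta(y_{k+1})$ is read as $0$. For $x=y_{i+1}$, the numbers in
Lemma~\ref{lm:count} satisfy $e-2d=n_i-n_{i+1}$ and $d\geq n_{i+1}$. We
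claim that $\LL'_\beta=0$ whenever
\[
(n_i,n_{i+1},\dotsc,n_{l-1},n_l)=(0,1,\dotsc,1,2)\qquad
\text{for some $i<l$}.
\]
We use induction on $l-i$. If $l=i+1$, then Lemma~\ref{lm:count}(1) applies
to $x=y_{i+1}$. If $l>i+1$, then Lemma~\ref{lm:count}(2) gives
$\LL'_\beta=y_{i+1}\LL'_{\gamma}$ with $\gamma=\beta-\epsilon_{y_{i+1}}$.
Passing from $\beta$ to $\gamma$ changes $(n_i,n_{i+1})$ from $(0,1)$ to
$(1,0)$ and leaves the other entries alone. So $\gamma$ satisfies the
hypothesis with $i+1$ in place of $i$, and the claim follows.

The weight $\alpha'-\epsilon_{y_{l+1}}$ satisfies the hypothesis with $i=0$.
\end{proof}

\begin{lemma}\label{lm:sign}
We have $m(\sigma,\tau)=\sgn(\sigma)\sgn(\tau)\,m(1,1)$.
\end{lemma}
\begin{proof}
Let $1\leq l<k$ and let $s$ be the transposition $(l,l+1)$. In
$m(\sigma,\tau)$, change the first index $l+1$ into $l$. The resulting
element has weight $\alpha'-\epsilon_{y_{l+1}}$, so it is zero by
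Lemma~\ref{lm:vanish}. Apply the derivation $\ad y_{l+1}$ to it. By
Lemma~\ref{lm:action}, only the two factors with first index $l$
contribute, and we find
\[
0=m(\sigma,\tau)+m(s\sigma,\tau).
\]
In the same way $m(\sigma,s\tau)=-m(\sigma,\tau)$. The lemma follows, since
these transpositions generate the symmetric group.
\end{proof}

In particular $m(\sigma,\sigma)=m(1,1)$ for all $\sigma$. This cancellation
of signs is the reason for attaching two paths. It allows us to define
$\pi(m)$ as the element obtained by replacing the occurrences of $u$ in $m$
by $u_{11},\dotsc,u_{kk}$ \emph{in any order}.

\begin{lemma}\label{lm:pi}
The map $\pi$ induces a linear surjection $\LL_\alpha\to\LL'_{\alpha'}$.
\end{lemma}
\begin{proof}
Extend $\pi$ linearly to the space of weight $\alpha$ in the free
nonassociative algebra on $\Pi$. It is surjective by Lemmas~\ref{lm:span}
and~\ref{lm:sign}. As the characteristic is not $2$, the kernel of the
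projection of this space onto $\LL_\alpha$ is spanned by the elements
obtained by repeatedly multiplying an expression
\[
ab+ba,\qquad a(bc)+b(ca)+c(ab),\qquad xy,\qquad x(xa)
\]
by monomials. Here $a,b,c$ are monomials, the third expression is as in
\eqref{R1}, and the fourth is as in \eqref{R2}.

In the first two cases, we number the occurrences of $u$ consistently in all
terms. The image then vanishes by anticommutativity or the Jacobi identity
in $\LL'$. In the third case, we use that a vertex of $\Pi\setminus\{u\}$
that is not adjacent to $u$ commutes with every $u_{ii}$, and that the other
relations \eqref{R1} are among those of $\LL'$. In the fourth case
$x\neq u$, and $x$ is a sandwich of $\LL'$. So $\pi$ vanishes on the kernel.
\end{proof}

\section{A realization}\label{sec:realization}

To prove that $\pi$ is injective, we realize the generators of $\LL'$ in a
Lie algebra built from $\LL$.

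Let $V$ be the vector space with basis $v_0,\dotsc,v_k,w_0,\dotsc,w_k$. Let
$\nn$ be the Lie algebra of the linear maps of $V$ that send each $v_i$ into
the span of the $v_j$ with $j>i$, and each $w_i$ into the span of the $w_j$
with $j>i$. For $1\leq l\leq k$, let $Y_l\in\nn$ send $v_{l-1}$ to $v_l$ and
the other basis vectors to zero. Define $Z_l$ in the same way using
$w_{l-1}$ and $w_l$.

The even part $R$ of the exterior algebra of $V$ is a commutative
associative algebra, on which $\nn$ acts by derivations. Hence we can form
the Lie algebra
\[
\MM=\nn\ltimes(R\otimes\LL).
\]

\begin{lemma}\label{lm:rho}
There is a homomorphism $\rho\colon\LL'\to\MM$ with
\[
\rho(y_l)=Y_l,\quad\rho(z_l)=Z_l,\quad\rho(u)=(v_0\wedge w_0)\otimes u,
\quad\rho(x)=1\otimes x\ \text{ for }x\in\Pi\setminus\{u\}.
\]
\end{lemma}
\begin{proof}
We first check \eqref{R1}. The map $Y_l$ commutes with all $Z_m$, and with
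$Y_m$ if $|l-m|\geq2$. It annihilates $1\in R$, and it annihilates
$v_0\wedge w_0$ if $l\geq2$. The same holds with $Y$ and $Z$ interchanged.
The relations between vertices of $\Pi$ hold because they hold in $\LL$.

For \eqref{R2} we distinguish three kinds of generators.
\begin{itemize}
\item The derivation $Y_l$ maps a wedge product of basis vectors to zero or
to one not involving $v_{l-1}$. So $(\ad Y_l)^2$ vanishes on $R\otimes\LL$.
For $N\in\nn$ we have $[Y_l,[Y_l,N]]=-2\,Y_l\circ N\circ Y_l=0$ on $V$,
since $Nv_l$ has no component along $v_{l-1}$. The same argument applies to
$Z_l$.
\item For $x\in\Sigma$, the element $1\otimes x$ commutes with $\nn$, and it
is a sandwich of $R\otimes\LL$ because $x$ is a sandwich of $\LL$.
\item Let $\bar u=(v_0\wedge w_0)\otimes u$. The square of $v_0\wedge w_0$
is zero, so $(\ad\bar u)^2$ vanishes on $R\otimes\LL$. Furthermore
$[\bar u,\nn]\subseteq R\otimes u$, and this subspace commutes with
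$\bar u$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:paths}
With the notation of Section~\ref{sec:framework}, the map $\pi$ is a linear
isomorphism
\[
\LL_\FF(\Gamma,\Sigma)_\alpha\cong\LL_\FF(\Gamma',\Sigma')_{\alpha'}.
\]
\end{theorem}
\begin{proof}
We have $\rho(u_{ii})=(v_i\wedge w_i)\otimes u$. Therefore
\[
\rho(\pi(m))=(v_1\wedge w_1\wedge\dotsb\wedge v_k\wedge w_k)\otimes m
\qquad\text{for all }m\in\LL_\alpha.
\]
So $\pi$ is injective. It is surjective by Lemma~\ref{lm:pi}.
\end{proof}

By deleting the vertices with $\alpha(x)=0$ and applying the theorem to each
remaining vertex outside $\Sigma$ in turn, we obtain the following.

\begin{corollary}
For all $\Gamma$, $\Sigma$ and $\alpha$ there are a graph $\Delta$ and a
weight $\delta$, both independent of $\FF$, such that
$\LL_\FF(\Gamma,\Sigma)_\alpha\cong\LL_\FF(\Delta)_\delta$.
\end{corollary}

\section{One sandwich and one free generator}\label{sec:two}

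Let $\Gamma$ be a single edge $\{u,x\}$ and put
$\Ss^\FF=\LL_\FF(\Gamma,\{x\})$. So $\Ss^\FF=\Fr/J$, where $\Fr$ is the free
Lie algebra on $u$ and $x$, and $J$ is the ideal generated by all $xxt$. A
subscript $k,d$ will denote the component of degree $k$ in $u$ and degree
$d$ in $x$. We write $D=\ad u$ and $x_i=D^ix$.

\subsection{Three occurrences of the sandwich}

\begin{theorem}\label{thm:three}
Let $k\geq3$. If $\FF$ has characteristic $0$, then
\[
\dim\Ss^\FF_{k,3}=\Bigl\lfloor\frac{(k-4)(k-5)}{6}\Bigr\rfloor.
\]
In characteristic $p\geq5$, the dimension exceeds this by the number of
integers $j\geq1$ with $p^j<k$. In characteristic $3$, it is strictly larger
than in characteristic $0$ if $k\geq9$.
\end{theorem}

We first translate the problem into one about polynomials. Let $a,b,c$ be
commuting variables and put $s=a+b+c$. Let $P_k$ be the space of pairs
$(\varphi,\psi)$ of binary forms of degrees $k-1$ and $k$, where $\psi(s,t)$
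is taken modulo multiples of $s^k$. So $\dim P_k=2k$. To such a pair we
attach the polynomial
\[
g_{\varphi,\psi}(a,b,c)=\varphi(s,a)(b-c)+\psi(s,b)-\psi(s,c).
\]
Let $N_k\subseteq P_k$ be the subspace of pairs for which
$g_{\varphi,\psi}$ is alternating in $a,b,c$.

\begin{lemma}\label{lm:model}
For $k\geq1$ we have
$\dim\Ss^\FF_{k,3}=\lfloor(k+1)(k+2)/6\rfloor-2k+\dim N_k$.
\end{lemma}
\begin{proof}
Counting aperiodic necklaces gives
$\dim\Fr_{k,3}=\lfloor(k+1)(k+2)/6\rfloor$. It remains to show that
$J_{k,3}\cong P_k/N_k$.

The elements of degree $0$ and $1$ in $x$ are spanned by $u$ and by the
$x_i$, respectively, and $xxu=-x_0x_1$. So the part of $J$ of degree $3$ in
$x$ is spanned by the elements
\[
D^m(x_0x_0x_i)\qquad\text{and}\qquad D^m\bigl(x_0\,D^l(x_0x_1)\bigr).
\]
In view of the identity $x_i(Dt)=D(x_it)-x_{i+1}t$, this part is the
$\FF[D]$-module generated by the elements $x_0x_0x_i$ and $x_ix_0x_1$ with
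$i\geq0$.

On the polynomials in $a,b,c$ that are skew-symmetric in $b$ and $c$, define
a linear map $\theta$ to $\Fr$ by
\[
\theta\bigl(a^i(b^jc^l-b^lc^j)\bigr)=x_ix_jx_l.
\]
It turns multiplication by $s$ into $D$. Since
$x_ix_0x_1=-\theta(a^i(b-c))$ and $x_0x_0x_i=-\theta(b^i-c^i)$, the space
$J_{k,3}$ consists of the elements $\theta(g_{\varphi,\psi})$ with
$(\varphi,\psi)\in P_k$.

To find the kernel of $\theta$, embed the free Lie algebra on the $x_i$ in
the free associative algebra, and identify the word with letters
$x_i,x_j,x_l$ with $a^ib^jc^l$. Expanding the brackets, we see that
$\theta(g)$ becomes $g(a,b,c)-g(c,a,b)$. So $\theta(g)=0$ if and only if $g$
is cyclically invariant, that is, alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose first that the characteristic is not $3$. Every element of $P_k$ can
be written uniquely as
\[
\varphi=\sum_{e=1}^k\lambda_e\,s^{k-e}(t-s/3)^{e-1},\qquad
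\psi=\sum_{e=1}^k\mu_e\,s^{k-e}(t-s/3)^{e}.
\]
The ring $\FF[a,b,c]$ is the tensor product of $\FF[s]$ and the subring
generated by $a-s/3$, $b-s/3$ and $c-s/3$. The latter is the coordinate ring
of the plane $a+b+c=0$, and permutations of the variables act on this factor
only. Hence $\dim N_k=\nu_1+\dotsb+\nu_k$, where $\nu_e$ is the dimension of
the space of pairs $(\lambda,\mu)\in\FF^2$ for which
\[
g=\lambda a^{e-1}(b-c)+\mu(b^e-c^e)
\]
is alternating modulo $a+b+c$. As $g$ is skew-symmetric in $b$ and $c$, the
condition is $g(a,b,c)+g(b,a,c)=0$. After substituting $c=-a-b$, it reads
\begin{equation}\label{eq:key}
\lambda\bigl(a^e+2a^{e-1}b+2ab^{e-1}+b^e\bigr)
+\mu\bigl(a^e+b^e-2(-1)^e(a+b)^e\bigr)=0.
\end{equation}
The first polynomial in \eqref{eq:key} is nonzero, so $\nu_e\leq1$, and a
nonzero solution may be scaled to have $\mu=1$. For $e=1,2,3$ the values
$\lambda=-1,1,-3$ give solutions.

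Now let $e\geq4$ and $\mu=1$. Comparing coefficients, we find that
\eqref{eq:key} is equivalent to the following equations in $\FF$:
\[
\lambda=2(-1)^e-1=(-1)^ee,\qquad\binom ei=0\quad(2\leq i\leq e-2).
\]
\begin{itemize}
\item If $e$ is odd, these give $e=3$ in $\FF$. Then $\binom e2=3\neq0$, so
there is no solution.
\item If $e$ is even, they say that $\lambda=1$ and
\[
(a+b)^e=a^e+a^{e-1}b+ab^{e-1}+b^e=(a+b)(a^{e-1}+b^{e-1}).
\]
So there is a solution if and only if $(a+b)^{e-1}=a^{e-1}+b^{e-1}$. This
happens precisely when $\FF$ has characteristic $p>0$ and $e-1$ is a power
of $p$.
\end{itemize}
Thus $\dim N_k=3$ in characteristic $0$, and
$\dim N_k=3+\#\{j\geq1\mid p^j<k\}$ in characteristic $p\geq5$. The first
two assertions follow from Lemma~\ref{lm:model}.

In characteristic $3$, it suffices to find four independent elements of
$N_k$ for $k\geq9$. Consider the pairs
\[
(1,\,-t),\qquad(t-s,\,t^2),\qquad(0,\,t^3-s^2t),\qquad(0,\,t^9-s^8t).
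\]
The first two give $g_{\varphi,\psi}=0$. The last two give
$(b-c)^n-s^{n-1}(b-c)$ with $n=3$ and $n=9$. This polynomial is cyclically
invariant, because $c-a=(b-c)-s$ in characteristic $3$. After multiplication
by suitable powers of $s$, all four pairs therefore lie in $N_k$. They are
independent, since their second entries have distinct positive degrees
in~$t$.
\end{proof}

\subsection{Many occurrences of the sandwich}

\begin{lemma}\label{lm:grishkov}
Every monomial in $x_0,\dotsc,x_{n-1}$ with more than $c(n)$ factors
vanishes in $\Ss^\QQ$.
\end{lemma}
\begin{proof}
Given such a monomial, divide out the components of $\Ss^\QQ$ of larger
total degree. In the quotient $D$ is nilpotent, so $\exp(\varepsilon D)$ is
an automorphism for every $\varepsilon\in\QQ$. For $\varepsilon\neq0$ and
$0\leq i<n$, the element
\[
x_i(\varepsilon)=\Bigl(\frac{\exp(\varepsilon D)-1}{\varepsilon}\Bigr)^ix
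\]
lies in the span of the $n$ sandwiches $\exp(j\varepsilon D)x$ with
$0\leq j<n$. Hence the monomial vanishes if each $x_i$ is replaced by
$x_i(\varepsilon)$. But $x_i(\varepsilon)$ is a polynomial in $\varepsilon$
with constant term $x_i$, so the monomial itself vanishes.
\end{proof}

\begin{theorem}\label{thm:many}
Let $\FF$ have odd characteristic $p$, and let $q\geq5$ be a power of $p$.
If $2h>c(q)$ and $k=(2q-3)h$, then
\[
\dim\Ss^\FF_{k,2h}-\dim\Ss^\QQ_{k,2h}\geq2^{h-2}.
\]
\end{theorem}
\begin{proof}
Let $B$ be the set of monomials with $h$ factors $x_{q-2}$ and $h$ factors
$x_{q-1}$. They have degrees $(k,2h)$, and they vanish in $\Ss^\QQ$ by
Lemma~\ref{lm:grishkov}. By Lemma~\ref{lm:basechange}(2), it suffices to
show that their span in $\Ss^\FF$ has dimension at least $2^{h-2}$.

Let $O$ be the divided power algebra over $\FF$ with basis
$t^{(0)},\dotsc,t^{(q-1)}$. Its product is
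$t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$, which is zero if $i+j\geq q$. It
has a derivation $\partial$ with $\partial t^{(i)}=t^{(i-1)}$ for $i\geq1$.
Let $\mathcal G$ be the free Lie algebra on $\xi$ and $\eta$. In
$\FF\partial\ltimes(O\otimes\mathcal G)$, consider
\[
\bar x=t^{(q-2)}\otimes\xi+t^{(q-1)}\otimes\eta.
\]
This is a sandwich, since $(q-2)+(q-3)\geq q$. So $u\mapsto\partial$ and
$x\mapsto\bar x$ define a homomorphism on $\Ss^\FF$. It sends the subalgebra
generated by the $x_i$ into $O\otimes\mathcal G$. Composing with the
homomorphism $O\otimes\mathcal G\to\mathcal G$ that takes the coefficient of
$t^{(0)}$, we send $x_{q-2}$ to $\xi$ and $x_{q-1}$ to $\eta$. Thus the span
of $B$ maps onto the component of $\mathcal G$ of degrees $(h,h)$.

The dimension of this component is the number of aperiodic necklaces with
$h$ letters $\xi$ and $h$ letters $\eta$. The words with this content in
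which every proper nonempty prefix has more letters $\xi$ than $\eta$
represent distinct aperiodic necklaces. Their number is the Catalan number
$\frac1h\binom{2h-2}{h-1}\geq2^{h-2}$.
\end{proof}

\section{Every odd prime is exceptional}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:paths} to the edge $\{u,x\}$ with $\Sigma=\{x\}$,
$\alpha(u)=k$ and $\alpha(x)=d$. Then $\Gamma'=T_k$ and $\Sigma'$ is its
whole vertex set. So
\begin{equation}\label{eq:transfer}
\LL_\FF(T_k)_{\alpha'}\cong\Ss^\FF_{k,d}\qquad\text{and}\qquad
\LL_\QQ(T_k)_{\alpha'}\cong\Ss^\QQ_{k,d}.
\end{equation}
Let $\Delta$ be a graph that contains $T_k$ as an induced subgraph. Its
sandwich algebras are finite-dimensional by Theorem~\ref{thm:zk}. By
Lemma~\ref{lm:basechange}, the spaces \eqref{eq:transfer} are among their
weight spaces, and no weight space is smaller over $\FF$ than over $\QQ$.
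Therefore
\[
\dim\LL_\FF(\Delta)-\dim\LL_\QQ(\Delta)\ \geq\
\dim\Ss^\FF_{k,d}-\dim\Ss^\QQ_{k,d}\qquad\text{for every }d.
\]
For $k=k_0$ and $d=3$, the right hand side is positive by
Theorem~\ref{thm:three}. This proves (1).

For (2), put $h=\lfloor k/(2q-3)\rfloor$. Then $T_k$ contains $T_{(2q-3)h}$
as an induced subgraph. If $k$ is so large that $2h>c(q)$, then
Theorem~\ref{thm:many} shows that the difference of the dimensions is at
least $2^{h-2}\geq2^{\,k/(2q-3)-3}$.
\end{proof}

Even the set of weights can depend on the characteristic. By
\eqref{eq:transfer} and Theorem~\ref{thm:three}, the weight of $T_6$ with
value $3$ at $x$, value $6$ at $u$ and values $6,5,4,3,2,1$ along both paths
has multiplicity $1$ in characteristic $5$. It does not occur in
characteristic $0$ or in characteristic $p\geq7$.

We conclude that in every odd characteristic there is a Lie algebra,
generated by extremal elements that commute according to a tree, whose
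dimension exceeds that of every Lie algebra generated in this way in
characteristic $0$.

\end{document}
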